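\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\inte}{int}

\title{Rational models of open manifolds contained in modified cylinders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve Nash's rationality problem for a class of open manifolds of arbitrary dimension, which includes the vector bundles of positive rank over closed connected manifolds and the real components of smooth affine varieties with a non-trivial action of the additive group.
\end{abstract}

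\section{Introduction}
Throughout, a variety is an integral separated scheme of finite type over $\R$. We write $X(\R)$ for its real locus, $\R(X)$ for its function field and, if $X$ is affine, $\R[X]$ for its coordinate ring. It is rational if $\R(X)$ is purely transcendental over $\R$. Manifolds and their embeddings are of class $\mathcal C^\infty$. For background we refer to \cite{BCR,Mangolte}.

A \emph{rational model} of a manifold is a smooth affine rational variety whose real locus is diffeomorphic to it. Nash \cite{Nash} asked whether every closed connected manifold can be represented by a rational variety. The question makes equal sense for interiors of compact manifolds with boundary, since these are exactly the manifolds with non-singular algebraic models \cite{AK81}.

Call a smooth affine variety $Y$ a \emph{modified cylinder} if there is a birational morphism $Y\to V\times\A^1$ for some affine variety $V$. Nothing is assumed about $V$, which may for instance be of general type. Our result is the following.

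\begin{thm}\label{main}
Let $W$ be a compact connected $n$-manifold with non-empty boundary. Suppose that $W$ embeds in $Y(\R)$, where $Y$ is a modified cylinder of dimension $n$. Then $\inte W$ has a rational model.
\end{thm}

\begin{cor}\label{cor}
The following manifolds have rational models:
\begin{enumerate}
\item every connected component of $Y(\R)$, where $Y$ is a smooth affine variety with a non-trivial action of the additive group $\Ga$,
\item the total space of every vector bundle of positive rank over the interior of a compact connected manifold, with or without boundary,
\item every connected, complete, non-compact Riemannian manifold of non-negative sectional curvature.
\end{enumerate}
\end{cor}

The closest earlier results concern closed manifolds:
\begin{enumerate}
\item Rational models need not exist. This is due to Comessatti \cite{Comessatti} in dimension two, to Koll\'ar \cite{Kollar98} in dimension three, and to Viterbo and Eliashberg in higher dimensions (see \cite{Kharlamov}).
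\item In dimension three the answer becomes positive if one allows singular varieties \cite{AK91,BM} or Moishezon manifolds \cite{Kollar02}.
\item In every dimension, any two closed connected manifolds are related by topological blow-ups and blow-downs \cite{Mikhalkin}.
\end{enumerate}

The analogue of Theorem \ref{main} for closed manifolds and ruled varieties is false. Indeed, there are infinitely many connected sums of lens spaces, and Seifert manifolds with arbitrary base, among the real components of uniruled threefolds, whereas rationality imposes further restrictions (see \cite{Mangolte}). The theorem says that for pieces of modified cylinders the birational type of the base imposes no topological restriction.

We do not settle Nash's problem for all open manifolds. In particular, we do not know whether the complement of a ball in an arbitrary closed connected manifold satisfies the hypothesis of the theorem.

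The proof has two steps. First we replace $\R(Y)$ by a rational subfield which still contains good approximations of the coordinates of $Y$. The approximations stay regular because we perturb the variables by multiples of the relevant denominator, as in \cite[Lemma 3.1]{BaneckiRR} and \cite[Lemma 2.2]{BaneckiExt}. This embeds $W$ in a rational variety. Then we dispose of the rest of its real locus. For this we use the spines of Akbulut and King \cite{AK81}, with their one-handles realised by affine modifications in the sense of \cite{KZ}.

\section{Proofs}
We begin by choosing convenient generators of the function field.

\begin{lem}\label{generators}
Let $Y$ be a modified cylinder of dimension $n$, and let $y_1,\dots,y_N$ generate the algebra $\R[Y]$. There are elements $x=(x_1,\dots,x_{n-1})$, $w$, $z$ of $\R[Y]$ and real polynomials $G,H,P_1,\dots,P_N$ such that, with
\[
\delta:=\frac{\partial G}{\partial w}(x,w),\qquad h:=H(x,w,z),
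\]
the following hold:
\begin{enumerate}
\item $G(x,w)=0$,
\item $hy_j=P_j(x,w,z)$ for $1\le j\le N$,
\item $\delta h$ divides, in $\R[Y]$, a non-zero element $q\in\R[x]$.
\end{enumerate}
\end{lem}

\begin{proof}
Use the birational morphism $Y\to V\times\A^1$ to regard $\R[V][z]$ as a subring of $\R[Y]$ with the same field of fractions. Choose a transcendence basis $x$ of $\R(V)$ inside $\R[V]$, and a primitive element $w\in\R[V]$ of $\R(V)$ over $\R(x)$. Let $G$ be the minimal polynomial of $w$ with its denominators cleared. Then (1) holds and $\delta\ne0$.

Let $B$ be the ring obtained from $\R[Y]$ by inverting all non-zero elements of $\R[x]$. As $\R(x)[w]=\R(V)$, we have
\[
\R(V)[z]\subset B\subset\R(V)(z).
\]
Write $y_j=p_j/h_j$ with $p_j,h_j\in\R(V)[z]$ coprime. A B\'ezout identity $a_jp_j+b_jh_j=1$ gives $1/h_j=a_jy_j+b_j\in B$. Let $h$ be the product of the $h_j$, multiplied by a non-zero element of $\R[x]$ chosen so that $h$ and all the $hy_j$ lie in $\R[x,w,z]$. This defines $H$ and the $P_j$, and gives (2). Both $h$ and $\delta$ are units of $B$, which is (3).
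\end{proof}

The next lemma provides the rational subfield.

\begin{lem}\label{subfield}
Let $Y$ and $y_1,\dots,y_N$ be as above, and let $C\subset Y(\R)$ be compact. For every sufficiently small real $\eps\neq0$ there are a subfield $K_\eps\subset\R(Y)$, generated over $\R$ by $n$ elements of $\R[Y]$, and functions $y_{1,\eps},\dots,y_{N,\eps}\in K_\eps$, such that
\begin{enumerate}
\item each $y_{j,\eps}$ is regular at every point of $C$,
\item $y_{j,\eps}\to y_j$ as $\eps\to0$, uniformly on $C$ together with all derivatives.
\end{enumerate}
\end{lem}

\begin{proof}
We use the notation of Lemma \ref{generators}, and write $q=\delta he$ with $e\in\R[Y]$. For the moment treat $\eps$ as an indeterminate. Let $\Lambda$ be the localisation of $\R[Y][\eps]$ at the multiplicative set $1+\eps\R[Y][\eps]$. Put
\[
s:=\eps qz,\qquad t:=w+s.
\]
We recover $w$ and $z$ approximately from $x$ and $t$ by one step of Newton's method:
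\begin{equation}\label{newton}
z':=\frac{G(x,t)}{\eps q\,\frac{\partial G}{\partial w}(x,t)},\qquad w':=t-\eps qz'.
\end{equation}
Since $G(x,w)=0$, Taylor's formula gives $A_1,A_2\in\R[Y][\eps]$ with
\[
G(x,t)=s(\delta+sA_1),\qquad \frac{\partial G}{\partial w}(x,t)=\delta+sA_2.
\]
Substituting $s=\eps\delta hez$ and cancelling $\delta$, we get
\[
z'=z\,\frac{1+\eps hezA_1}{1+\eps hezA_2}.
\]
Hence $z'-z\in\eps h\Lambda$, and also $w'-w=\eps q(z-z')\in\eps h\Lambda$. It follows that there are $a,b_1,\dots,b_N\in\Lambda$ with
\[
H(x,w',z')=h(1+\eps a),\qquad P_j(x,w',z')=h(y_j+\eps b_j).
\]
The factor $h$ cancels from the quotient:
\begin{equation}\label{quotient}
y_{j,\eps}:=\frac{P_j(x,w',z')}{H(x,w',z')}=\frac{y_j+\eps b_j}{1+\eps a}.
\end{equation}

Now give $\eps$ a real value. Each element of $\Lambda$ defines a function which is regular on a neighbourhood of $C\times\{0\}$ in $Y(\R)\times\R$. Only finitely many such elements occur above. So, for small $\eps\ne0$, none of the denominators vanishes identically on $Y$, and the right-hand side of (\ref{quotient}) shows that (1) and (2) hold.

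Finally set $K_\eps:=\R(x,t)$. As $q\in\R[x]$, formula (\ref{newton}) gives $w',z'\in K_\eps$. The middle term of (\ref{quotient}) then gives $y_{j,\eps}\in K_\eps$.
\end{proof}

This completes the algebraic part of the argument:

\begin{prop}\label{embedding}
Let $Y$ be a modified cylinder of dimension $n$, and let $W\subset Y(\R)$ be a non-empty compact $n$-dimensional submanifold with boundary. Then $W$ embeds in $X(\R)$ for some smooth projective rational variety $X$ of dimension $n$.
\end{prop}

\begin{proof}
Apply Lemma \ref{subfield} with $C=W$. The mapping $(y_1,\dots,y_N)$ embeds $W$ in $\R^N$, and embeddings of a compact manifold form an open set in the $\mathcal C^1$ topology. We can therefore fix $\eps\ne0$ such that
\[
\varphi:=(y_{1,\eps},\dots,y_{N,\eps})
\]
embeds $W$. Let $Y_0\subset Y$ be the Zariski open set on which $\varphi$ is regular and unramified. It contains $W$.

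Since $\varphi$ has rank $n$, the field $K_\eps$ has transcendence degree $n$. It is generated by $n$ elements, so it is purely transcendental over $\R$. Let $R\subset K_\eps$ be the algebra generated by these $n$ elements together with the $y_{j,\eps}$. Let $X_0$ be the spectrum of the integral closure of $R$ in $K_\eps$. Then $X_0$ is a normal affine rational variety of dimension $n$.

The elements of $R$ are regular on $Y_0$, and $Y_0$ is normal. So the inclusion $K_\eps\subset\R(Y)$ defines a dominant morphism
\[
\psi:Y_0\to X_0.
\]
It is unramified, because $\varphi$ factors through it. A dominant unramified morphism from a variety to a normal variety is \'etale \cite[Expos\'e I, \S9]{SGA1}. Thus $\psi(Y_0)$ lies in the smooth locus of $X_0$, and $\psi$ is a local diffeomorphism on real points. It is injective on $W$, again because $\varphi$ factors through it. By Hironaka's theorem \cite{Hironaka}, the smooth locus of $X_0$ is an open subset of a smooth projective variety $X$.
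\end{proof}

For the topological part we need the following result. If $S$ is a union of closed hypersurfaces in general position in the interior of a manifold, then \emph{cutting along $S$} means removing the interior of a regular neighbourhood of $S$, with corners rounded.

\begin{lem}[{\cite[\S3]{AK81}}]\label{spine}
Let $Q$ be a compact $n$-manifold, each component of which has non-empty boundary. There are finitely many embedded closed $n$-discs in $\inte Q$, whose boundary spheres are in general position, such that cutting $Q$ along the union of these spheres leaves a collar of $\partial Q$ and finitely many closed discs.
\end{lem}

\begin{prop}\label{cutting}
Let $X$ be a smooth projective rational variety of dimension $n\ge2$. Let $W\subset X(\R)$ be a compact connected $n$-dimensional submanifold with non-empty boundary. Then $\inte W$ has a rational model.
\end{prop}

\begin{proof}
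We first recall that a quasi-projective variety has an affine open subset containing all of its real points. Indeed, its complement in a projective closure is cut out by forms $F_1,\dots,F_l$ of the same degree, and one removes the hypersurface $\sum F_i^2=0$ from that closure. Recall also that $X(\R)$ is connected, since the number of real components is a birational invariant of smooth projective varieties \cite[Theorem 3.4.12]{BCR}.

Apply Lemma \ref{spine} to $Q:=X(\R)\setminus\inte W$, and call the resulting spheres $S_1,\dots,S_r$. Each $S_i$ bounds a disc, so it is the zero set of a smooth function on $X(\R)$ having $0$ as a regular value. By the Weierstrass theorem we can approximate this function in the $\mathcal C^\infty$ topology by a function $g_i$ which is regular on an affine neighbourhood of $X(\R)$. Families of closed hypersurfaces in general position are stable under small perturbations. Hence, after an ambient isotopy, we may assume that $S_i$ is the real zero set of $g_i$ and that $0$ is a regular value of $g_i$.

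Let $Z\subset X$ be the closure of the zero scheme of $g_1\cdots g_r$. Then $Z(\R)=\bigcup S_i$, and cutting $X(\R)$ along $Z(\R)$ gives
\[
W_0\sqcup D_1\sqcup\dots\sqcup D_m.
\]
Here $W_0$ is $W$ with a collar attached, and the $D_j$ are closed discs.

Form a graph whose vertices are these $m+1$ pieces. Join two of them if they lie on the two sides of a point which belongs to exactly one sphere $S_i$. The pairwise intersections of the spheres have codimension two, so they do not disconnect $X(\R)$. The graph is therefore connected. Choose a spanning tree, and for its $m$ edges choose corresponding points $p_1,\dots,p_m$. Note that $Z$ is smooth at each of them.

Let $\widetilde X\to X$ be the blow-up of these points, and let $\widetilde Z$ be the strict transform of $Z$. We describe the result of cutting $\widetilde X(\R)$ along $\widetilde Z(\R)$.

Near $p_j$ the pair $(X(\R),Z(\R))$ is a ball with an equatorial disc. The blow-up replaces it by the pair $(\R\PP^n,\R\PP^{n-1})$ with a small ball, centred on $\R\PP^{n-1}$, removed. Cutting $\R\PP^n$ along $\R\PP^{n-1}$ gives an $n$-disc, in which the removed ball appears as two disjoint half-balls on the boundary. What remains is a one-handle $D^{n-1}\times[0,1]$. Its two ends are attached to the pieces on the two sides of $p_j$.

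So the cut manifold is obtained from $W_0\sqcup D_1\sqcup\dots\sqcup D_m$ by attaching one-handles along the edges of a tree. It is thus a boundary connected sum of $W_0$ with discs, and is diffeomorphic to $W$. Its interior is diffeomorphic to $(\widetilde X\setminus\widetilde Z)(\R)$. Any affine open subset of $\widetilde X\setminus\widetilde Z$ containing all the real points is a rational model of $\inte W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $n=1$, then $\inte W$ is diffeomorphic to $\A^1(\R)$. If $n\ge2$, apply Proposition \ref{embedding} and then Proposition \ref{cutting}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
(1) Let $\partial\ne0$ be the locally nilpotent derivation of $\R[Y]$ defining the action, and let $A$ be its kernel. Choose $z\in\R[Y]$ with $c:=\partial z\ne0$ and $\partial c=0$. Then $z$ is transcendental over $A$ and $\R[Y]_c=A_c[z]$, by the local slice construction \cite[Chapter 1]{Freudenburg}. The field of fractions of $A$ is a subfield of $\R(Y)$, so it is finitely generated. Hence it is the field of fractions of a finitely generated subalgebra $\R[V]\subset A$. The inclusion $\R[V][z]\subset\R[Y]$ shows that $Y$ is a modified cylinder.

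Let $\Omega$ be a component of $Y(\R)$. It is Zariski dense in $Y$, so $c$ does not vanish identically on it. The function $z$ is unbounded on the real orbit of a point where $c\ne0$, so $\Omega$ is not compact. Embed $Y$ as a closed subvariety of an affine space. The squared norm is proper on $\Omega$ and has finitely many critical values. Therefore $\Omega$ is diffeomorphic to the interior of its intersection $W$ with a large closed ball, and Theorem \ref{main} applies to $W$.

(2) Let $M$ be a compact connected manifold. A bundle of rank $k\ge1$ over $\inte M$ is isomorphic to the restriction of a bundle $\xi$ over $M$. Its total space is diffeomorphic to the interior of the disc bundle $W$ of $\xi$, with corners rounded. Let $M'=M$ if $M$ is closed, and let $M'$ be the double of $M$ otherwise. Then $\xi$ extends to a bundle $\xi'$ over $M'$.

By \cite{BT}, every vector bundle over a closed manifold is algebraic over a suitable non-singular algebraic model. That is, there are a smooth affine variety $V$, an algebraic vector bundle $Y\to V$, and a diffeomorphism $V(\R)\cong M'$ under which $Y(\R)$ is isomorphic to $\xi'$. Choose $k$ global sections of the dual bundle which form a basis at the generic point. They define a birational morphism
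\[
Y\to V\times\A^k=(V\times\A^{k-1})\times\A^1.
\]
So $Y$ is a modified cylinder whose real locus contains $W$, and Theorem \ref{main} applies.

(3) By the soul theorem \cite{CG}, such a manifold is diffeomorphic to a vector bundle of positive rank over a closed connected manifold. This is a case of (2).
\end{proof}

\begin{thebibliography}{99}

\bibitem{AK81}
S.~Akbulut and H.~King.
\newblock The topology of real algebraic sets with isolated singularities.
\newblock {\em Ann. of Math.}, 113:425--446, 1981.

\bibitem{AK91}
S.~Akbulut and H.~King.
\newblock Rational structures on 3-manifolds.
\newblock {\em Pacific J. Math.}, 150:201--214, 1991.

\bibitem{BaneckiExt}
J.~Banecki.
\newblock Extension of $k$-regulous functions from varieties of arbitrary dimension.
\newblock arXiv:2412.14412, 2024.

\bibitem{BaneckiRR}
J.~Banecki.
\newblock Retract rational varieties are uniformly retract rational.
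\newblock arXiv:2411.17892, 2024.

\bibitem{BM}
R.~Benedetti and A.~Marin.
\newblock D\'echirures de vari\'et\'es de dimension trois et la conjecture de Nash de rationalit\'e en dimension trois.
\newblock {\em Comment. Math. Helv.}, 67:514--545, 1992.

\bibitem{BT}
R.~Benedetti and A.~Tognoli.
\newblock On real algebraic vector bundles.
\newblock {\em Bull. Sci. Math.}, 104:89--112, 1980.

\bibitem{BCR}
J.~Bochnak, M.~Coste, and M.-F. Roy.
\newblock {\em Real Algebraic Geometry}.
\newblock Springer, 1998.

\bibitem{CG}
J.~Cheeger and D.~Gromoll.
\newblock On the structure of complete manifolds of nonnegative curvature.
\newblock {\em Ann. of Math.}, 96:413--443, 1972.

\bibitem{Comessatti}
A.~Comessatti.
\newblock Sulla connessione delle superficie razionali reali.
\newblock {\em Ann. Mat. Pura Appl.}, 23:215--283, 1914.

\bibitem{Freudenburg}
G.~Freudenburg.
\newblock {\em Algebraic Theory of Locally Nilpotent Derivations}.
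\newblock Springer, second edition, 2017.

\bibitem{SGA1}
A.~Grothendieck.
\newblock {\em Rev\^etements \'etales et groupe fondamental (SGA 1)}.
\newblock Lecture Notes in Mathematics 224. Springer, 1971.

\bibitem{Hironaka}
H.~Hironaka.
\newblock Resolution of singularities of an algebraic variety over a field of characteristic zero.
\newblock {\em Ann. of Math.}, 79:109--326, 1964.

\bibitem{KZ}
S.~Kaliman and M.~Zaidenberg.
\newblock Affine modifications and affine hypersurfaces with a very transitive automorphism group.
\newblock {\em Transform. Groups}, 4:53--95, 1999.

\bibitem{Kharlamov}
V.~Kharlamov.
\newblock Vari\'et\'es de Fano r\'eelles (d'apr\`es C. Viterbo).
\newblock {\em Ast\'erisque}, 276:189--206, 2002.

\bibitem{Kollar98}
J.~Koll\'ar.
\newblock The Nash conjecture for threefolds.
\newblock {\em Electron. Res. Announc. Amer. Math. Soc.}, 4:63--73, 1998.

\bibitem{Kollar02}
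J.~Koll\'ar.
\newblock The Nash conjecture for nonprojective threefolds.
\newblock {\em Contemp. Math.}, 312:137--152, 2002.

\bibitem{Mangolte}
F.~Mangolte.
\newblock {\em Real Algebraic Varieties}.
\newblock Springer, 2020.

\bibitem{Mikhalkin}
G.~Mikhalkin.
\newblock Blowup equivalence of smooth closed manifolds.
\newblock {\em Topology}, 36:287--299, 1997.

\bibitem{Nash}
J.~Nash.
\newblock Real algebraic manifolds.
\newblock {\em Ann. of Math.}, 56:405--421, 1952.

\end{thebibliography}
\end{document}
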